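\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathbb{X}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title{Strict monotonicity of Steinberg quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>0$ and let $\lambda$ be a restricted weight. Sobaje proved that when the character of the tilting module $T((p-1)\rho+\lambda)$ is divided by the Steinberg character, the multiplicities in the quotient decrease weakly away from the origin. We show, in every type and for every $p$, that they decrease strictly under translation by $p$ times a long root. This fails for short roots, for which at most four translations are needed.
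\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field of characteristic $p>0$, with root system $\Phi$ and Coxeter number $h$. Write $\X_1\subseteq\X^+\subseteq\X$ for the sets of restricted weights, dominant weights, and all weights.

The tilting modules $T((p-1)\rho+\lambda)$ with $\lambda\in\X_1$ are projective over the Frobenius kernel $G_1$, and for $p\ge 2h-2$ their characters determine the simple characters of $G$. They can be described by $p$-Kazhdan--Lusztig polynomials \cite{RW}, but these are hard to compute. It is therefore useful to know properties of these characters that can be read from the weights alone and that hold for all $p$.

\subsection{Stating the problem}

Following \cite{S1}, define the Steinberg quotient
$$t(\lambda)=\ch T((p-1)\rho+\lambda)/\chi((p-1)\rho)=\sum_{\mu\in\X}b_\mu^\lambda\,e(\mu).$$
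It is invariant under the Weyl group $W$. For dominant $\mu$, the number $b_\mu^\lambda$ is thus the multiplicity of the orbit sum $s(\mu)$. We write $\mu\preceq\mu'$ for the strong linkage relation $\mu-\rho\uparrow\mu'-\rho$.

\begin{theorem}[Sobaje \cite{S1}]\label{T:old}
Let $\lambda\in\X_1$ and $\mu,\mu'\in\X^+$. Then $b_\mu^\lambda>0$ exactly when $\mu\preceq\lambda$. If $\mu\preceq\mu'\preceq\lambda$, then $b_\mu^\lambda\ge b_{\mu'}^\lambda$.
\end{theorem}

This statement would allow all the nonzero coefficients to equal $1$. The problem considered here is how far one must move before the inequality is forced to be strict.

\subsection{Main results}

When $\Phi$ is simply laced we regard every root as long. For $\beta\in\Phi$ put
$$r_\beta=\begin{cases}
1&\text{if $\beta$ is long},\\
2&\text{if $\beta$ is short, in type $B_n$ or $C_n$},\\
3&\text{if $\beta$ is short, in type $G_2$},\\
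4&\text{if $\beta$ is short, in type $F_4$}.
\end{cases}$$

\begin{theorem}\label{T:main}
Let $p$ be any prime, let $\lambda\in\X_1$, and let $\mu\preceq\lambda$ be dominant. Then for every positive root $\beta$,
$$b_\mu^\lambda>b_{\mu+r_\beta p\beta}^\lambda .$$
\end{theorem}

The weight $\mu+r_\beta p\beta$ need not be dominant. A translation by $p\beta$ is a product of reflections in two adjacent parallel hyperplanes, and a single reflection does not suffice. The theorem is false for general dominant $\lambda$, although weak monotonicity still holds there \cite{S2}. The value $r_\beta=2$ in types $B_n$ and $C_n$ cannot be lowered. These three points are illustrated in Section \ref{S:examples}.

In the simply laced case the result can be put in the form of Theorem \ref{T:old}. Set $d(\mu)=\sum_{\gamma\in\Phi^+}\lfloor\pair{\mu}{\gamma}/p\rfloor$.

\begin{cor}\label{C:ADE}
Let $\Phi$ be simply laced, let $\lambda\in\X_1$, and let $\mu\preceq\mu'\preceq\lambda$ be dominant. Then $b_\mu^\lambda>b_{\mu'}^\lambda$ in each of the following cases:
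\begin{enumerate}
\item $\mu+p\beta\preceq\mu'$ for some positive root $\beta$;
\item $\mu\ne\mu'$ and $\mu'-\mu\in p\mathbb{Z}\Phi$;
\item $d(\mu')-d(\mu)>|\Phi^+|$.
\end{enumerate}
\end{cor}

For $p\ge 2h-4$ the module $T((p-1)\rho+\lambda)$ is indecomposable over $G_1T$ \cite{BNPS3}. In that range both results are therefore also statements about composition multiplicities of baby Verma modules.

\subsection{Relation to existing literature}

For $p\ge 2h-2$, Theorem \ref{T:old} goes back to Ye \cite{Ye} and Doty--Sullivan \cite{DS}. Sobaje extended it to all dominant weights and to quantum groups in \cite{S2}. Achar and Sobaje \cite{AS} have since explained it, for good $p$, through stalks of parity sheaves. The monotonicity statements in all of these works are weak inequalities.

The closest results on strictness that we know are of a different kind. Fiebig \cite{F} proved the multiplicity one case of Lusztig's conjecture, which for $p>h$ decides when a baby Verma multiplicity exceeds $1$. Kobayashi \cite{K} showed that if a Kazhdan--Lusztig value $P_{x,w}(1)$ exceeds $1$, then it drops along some edge of the Bruhat graph at $x$. Theorem \ref{T:main} gives a drop in every root direction, and does not involve Lusztig's conjecture.

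Our proof borrows several ideas. Steinberg quotients were restricted to Levi subgroups in \cite{BNPS3}. Bounding multiplicities by passing to reflection subgroups is the method of Billey and Braden \cite{BB}. Lemma \ref{L:slack} is an alcove version of a lemma of Postnikov on the quantum Bruhat graph \cite{P}; we include a proof for completeness. In type $G_2$ we use the good filtration argument of \cite{Ye} and \cite{S1}.

\section{Recollections}

Unexplained notation is that of \cite{J2}. The weight $\lambda\in\X_1$ is fixed from now on.

\subsection{Roots and weights}

Let $S$ be the set of simple roots. For $K\subseteq S$ we have the root system $\Phi_K$ and its Weyl group $W_K$. For $\xi\in\mathbb{Z}\Phi$, let $\supp\xi\subseteq S$ be its support and $\hgt\xi$ its height. A \emph{subsystem} $\Psi$ will always mean the set of all roots in a subspace of $\X\otimes\mathbb{R}$, with positive roots $\Psi\cap\Phi^+$. Two roots are \emph{independent} if the subsystem that they span has type $A_1\times A_1$. Coordinates and numberings of roots are those of Bourbaki.

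\subsection{The affine Weyl group}

We let $W_p=W\ltimes p\mathbb{Z}\Phi$ act on $\X\otimes\mathbb{R}$ without the $\rho$-shift. A step $\nu\mapsto s_{\gamma,np}\nu$ with $\gamma\in\Phi^+$ is \emph{upward} if $\pair{\nu}{\gamma}<np$. The order $\preceq$ is generated by upward steps. It makes sense for real points, and it is invariant under translation by $p\X$.

To treat singular and regular weights together, we move slightly off the walls. Fix a very small $\varepsilon>0$, let $\widetilde{\X}=\X+\varepsilon W\rho$, and let $\pi:\widetilde{\X}\to\X$ send a point to the nearest weight. Put
$$\tl=\lambda+\varepsilon\rho,\qquad \cO=W_p\tl,\qquad b(\nu)=b^\lambda_{\pi(\nu)},\qquad \Pi=\{\nu\in\cO\mid b(\nu)>0\}.$$
The orbit $\cO$ has one point in each alcove, $\Pi$ is finite, and $0<\pair{\tl}{\alpha}<p$ for all $\alpha\in S$.

Over each $\mu\in W_p\lambda$ there is a unique $\tilde\mu\in\cO$ lying on the positive side of every reflecting hyperplane through $\mu$. Every point of $\cO$ over $\mu$ is joined to $\tilde\mu$ by upward steps, and upward steps between weights lift to $\cO$. Hence $\nu\preceq\tilde\mu$ if and only if $\pi(\nu)\preceq\mu$. We will use the following facts.

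\begin{itemize}
\item[(F1)] If $\nu\prec\nu'$ in $\cO$, then $d(\nu)<d(\nu')$ \cite[II.6.6]{J2}. If both points are dominant, they are joined by upward steps through dominant points (an observation of Andersen, see \cite[\S2.3]{S1}). On dominant alcoves, $\preceq$ is the Bruhat order \cite[\S2.2]{RW}.
\item[(F2)] The function $b$ is $W$-invariant, and weakly decreasing on dominant points. A dominant $\nu\in\cO$ lies in $\Pi$ if and only if $\nu\preceq\tl$. Consequently every $\nu\in\Pi$ satisfies $\nu\preceq\tl$. This restates Theorem \ref{T:old}.
\end{itemize}

\subsection{Strings}

For a root $\beta$, a \emph{$\beta$-string} is an orbit in $\widetilde{\X}$ of the group $W_{p,\beta}$ generated by the reflections $s_{\beta,np}$. It has exactly one point in each strip $np<\pair{\cdot}{\beta}<(n+1)p$, and we call $n$ the \emph{index} of that point. Let $u_\beta(\nu)$ be the point that follows $\nu$ on its string. Then $u_\beta^2(\nu)=\nu+p\beta$.

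For $l\ge0$, let $I_l$ be the indicator function of the region $|\pair{\cdot}{\beta}|<(l+1)p$. If $\tau\in\X$ and $k=\pair{\tau}{\beta}\ge0$, the Clebsch--Gordan rule gives
\begin{equation}\label{E:CG}
\sum_{i=0}^k I_j(\nu-p\tau+ip\beta)=I_{|j-k|}(\nu)+I_{|j-k|+2}(\nu)+\cdots+I_{j+k}(\nu).
\end{equation}
A function on a $\beta$-string is \emph{unimodal} if it is a sum, possibly empty, of functions $I_l$.

\subsection{Tilting modules}

Tensor products of tilting modules are tilting, as are restrictions of tilting modules to Levi subgroups \cite{D}. An indecomposable tilting module is projective over $G_1$ exactly when its highest weight lies in $(p-1)\rho+\X^+$ \cite[II.E.8]{J2}.

Suppose that $\kappa\in\X_1$ and that $T((p-1)\rho+\kappa)$ is indecomposable over $G_1$. Then Donkin's tensor product theorem \cite[Proposition 2.1]{D} gives
\begin{equation}\label{E:Donkin}
t(\kappa+p\tau)=t(\kappa)\,(\ch T(\tau))^F\qquad(\tau\in\X^+),
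\end{equation}
where $F$ is the Frobenius twist. The hypothesis holds for all $\kappa$ and all $p$ in types $A_1$, $A_2$ and $B_2$ \cite{BNPS1}.

Finally, $\chi((p-1)\rho+p\tau)\,t(\lambda)$ is a nonnegative sum of Weyl characters for every $\tau\in\X^+$ \cite[\S3.2]{S1}.

\section{Steinberg Quotients}

\subsection{}

We begin with two properties of the order. The first rests on a simple observation. Let $\nu\mapsto\nu'$ be an upward step with root $\delta$, and let $\beta$ be a positive root with $s_\beta\delta>0$. Then
\begin{equation}\label{E:matching}
z\nu\longmapsto z\nu'\qquad(z\in W_{p,\beta})
\end{equation}
is a bijection between the $\beta$-strings of $\nu$ and $\nu'$, made up of upward steps with root $\delta$ or $s_\beta\delta$. For some $c\ge0$, it raises the indices of one parity by $c$ and lowers those of the other parity by $c$.

\begin{lemma}\label{L:raise}
Let $\nu\preceq\nu'$ in $\cO$, with $\nu'$ dominant.
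\begin{enumerate}
\item For $\alpha\in S$, the point of index $0$ on the $\alpha$-string of $\nu$ is $\preceq\nu'$.
\item Let $K\subseteq S$, and suppose that $\pair{\nu}{\gamma}>-p$ for all $\gamma\in\Phi_K^+$. Then the $W_K$-conjugate of $\nu$ that is dominant for $\Phi_K$ is $\preceq\nu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\eta^{(n)}$ for the point of index $n$ on the $\alpha$-string of $\eta$. We claim that $\eta\preceq\zeta$ implies $\eta^{(n)}\preceq\zeta^{(n)}$ for all $n$. It is enough to treat one upward step with root different from $\alpha$, and then \eqref{E:matching} applies. The claim is clear if $c=0$. If $c>0$, then $\eta^{(n)}\preceq\zeta^{(n-1)}\preceq\zeta^{(n)}$ for $n$ of one parity, and $\eta^{(n)}\preceq\eta^{(n+1)}\preceq\zeta^{(n)}$ for $n$ of the other parity. This proves the claim. It gives $\nu^{(0)}\preceq\nu'^{(0)}\preceq\nu'$.

(2) If $\alpha\in K$ and $\pair{\nu}{\alpha}<0$, then $s_\alpha\nu$ has index $0$, so $s_\alpha\nu\preceq\nu'$ by (1). The point $s_\alpha\nu$ again satisfies the hypothesis, and we repeat.
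\end{proof}

\begin{lemma}\label{L:slack}
For $\nu,\nu'\in\cO$ there is an element $\sigma=\sigma(\nu,\nu')\in\mathbb{Z}\Phi$ such that, for $\xi\in\mathbb{Z}\Phi$,
$$\nu+p\xi\preceq\nu'\iff\xi\le\sigma.$$
Moreover $2\hgt\sigma\ge d(\nu')-d(\nu)-|\Phi^+|$.
\end{lemma}

\begin{proof}
Let $E(\nu,\nu')=\{\xi\mid\nu+p\xi\preceq\nu'\}$. We have $d(\nu+p\xi)=d(\nu)+2\hgt\xi$, and $d(u_\alpha(\nu))=d(\nu)+1$ for $\alpha\in S$. Every element of $W$ is a product of at most $|\Phi^+|$ simple reflections, so at most $|\Phi^+|$ steps $u_\alpha$ lead from $\nu$ to a translate $\nu'-p\xi_0$. Then $\xi_0\in E(\nu,\nu')$ and $2\hgt\xi_0\ge d(\nu')-d(\nu)-|\Phi^+|$. Thus the second assertion follows from the first.

For a Coxeter generator $s$ of $W_p$, let $\eta s$ be the reflection of $\eta\in\cO$ in the wall of type $s$ of its alcove. This operation commutes with the action of $W_p$. If $\eta\mapsto\zeta$ is an upward step and $\zeta\ne\eta s$, its hyperplane does not separate $\eta$ from $\eta s$, so $\eta s\mapsto\zeta s$ is also upward. Hence the maps $\eta\mapsto\min(\eta,\eta s)$ and $\eta\mapsto\max(\eta,\eta s)$ preserve $\preceq$. It follows that
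\begin{equation}\label{E:lift}
E(\nu,\nu')=E(\min(\nu,\nu s),\nu's)\qquad\text{whenever }\nu's\prec\nu'.
\end{equation}

Write $\nu=x\nu'$ with $x\in W_p$, and suppose that $x$ is not a translation. A minimal gallery from $\nu'$ to $\nu'-2p\rho$ moves down at every step and crosses hyperplanes in every root direction. Its image under $x$ starts at $\nu$ and must move up at some step. Apply \eqref{E:lift} along the gallery, up to and including the first such step. This yields a new pair with the same set $E$, for which $d(\nu')-d(\nu)$ is smaller by one.

This difference is bounded below by $2\hgt\xi_0$. So after finitely many repetitions we reach a pair with $\nu'=\nu+p\sigma$. For such a pair $E=\{\xi\mid\xi\le\sigma\}$.
\end{proof}

\subsection{}

Next we describe $b$ along subsystems of small rank. Let $\Psi$ be a subsystem of type $A_1$, $A_1\times A_1$, $A_2$ or $B_2$. Let $L\supseteq T$ be the Levi subgroup with root system $\Psi$, and let $W_\Psi$ be its Weyl group.

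In these four types there are respectively $1$, $1$, $2$ and $4$ restricted $\Psi$-alcoves. They form a chain, and every dominant $\Psi$-alcove below one of them is restricted. By a \emph{star} we mean the indicator function $g$ of the union of the $W_\Psi$-conjugates of an initial segment of this chain. Such a union is a lower Bruhat interval. Hence, for $\beta\in\Psi$, the restriction of $g$ to a $\beta$-string is either $0$ or some $I_j$. Comparing heights of coroots gives
\begin{equation}\label{E:j}
j\le 1,\quad\text{except that $j\le2$ when $\beta$ is a short root of $B_2$.}
\end{equation}

\begin{prop}\label{P:Levi}
On each orbit of $W_\Psi\ltimes p\mathbb{Z}\Psi$ in $\cO$, the function $b$ is a sum of functions of the form
\begin{equation}\label{E:f}
f(\nu)=\sum_{\xi}m_\xi\,g(\nu-p\xi),
\end{equation}
where $g$ is a star and $\sum m_\xi e(\xi)=\chi_L(\tau)$ is a Weyl character of $L$. Each such $f$ is unimodal on $\beta$-strings for all $\beta\in\Psi$.
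\end{prop}

\begin{proof}
Let $U$ be the unipotent radical of a parabolic subgroup with Levi factor $L$. Then $\St_L=\St^{U_1}$ is a Steinberg module for $L$. The $L$-linear projection $\St\to\St_L$ induces a map $\St\to\operatorname{ind}_L^{LU_1}\St_L$. This map is injective on $U_1$-invariants and the two dimensions agree, so it is an isomorphism. By the tensor identity,
$$(\St\otimes T(\lambda))^{U_1}\cong\St_L\otimes T(\lambda),$$
which is a tilting $L$-module that is projective over $L_1$. The same is therefore true of its direct summand $M=T((p-1)\rho+\lambda)^{U_1}$. Both $\St$ and $T((p-1)\rho+\lambda)$ are free over $U_1$, so $\ch M=\ch(\St_L)\,t(\lambda)$.

Thus $t(\lambda)$ is a sum of Steinberg quotients for $L$. By \eqref{E:Donkin}, it is a sum of characters $t_L(\kappa)\chi_L(\tau)^F$ with $\kappa$ restricted for $L$. Apply Theorem \ref{T:old} to the simple factors of $L$. As a function on $\Psi$-alcoves, $t_L(\kappa)$ is then $W_\Psi$-invariant, weakly decreasing along the chain of restricted alcoves, and zero on the other dominant alcoves. So it is a sum of stars.

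For the last assertion, split $\chi_L(\tau)$ into Weyl characters of the rank one Levi subgroup attached to $\beta$, and use \eqref{E:CG}.
\end{proof}

In particular $b$ is unimodal on every string. This means that
\begin{equation}\label{E:uni}
b(\nu)\ge b(\nu')\quad\text{if $\nu,\nu'$ lie on one $\gamma$-string and }|\pair{\nu}{\gamma}|\le|\pair{\nu'}{\gamma}|.
\end{equation}

\begin{lemma}\label{L:leave}
Let $\mu\in\Pi$ be dominant and let $K\subseteq S$. If $\tl-\mu\notin\mathbb{R}\Phi_K$, then $u_\delta(\mu)\in\Pi$ for some $\delta\in\Phi^+\setminus\Phi_K$.
\end{lemma}

\begin{proof}
For a reflection $x\in W_p$, call the step $\nu\mapsto x\nu$ \emph{outward} if the hyperplane of $x$ does not separate $\nu$ from $-\varepsilon\rho$. By \eqref{E:uni}, a chain of outward steps ending at $\tl$ lies in $\Pi$. By (F1) there is such a chain starting at $\mu$. Any such chain uses a root outside $\Phi_K$. Choose one in which this happens as early as possible.

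Suppose that it first happens at the second of two steps $\nu\mapsto x\nu\mapsto yx\nu$. The group $\langle x,y\rangle$ is finite dihedral. The outward steps in the orbit of $\nu$ are the edges of its Bruhat graph, and the lengths of $\nu$ and $yx\nu$ differ by at least two. So the interval between them has two atoms, reached from $\nu$ by reflections with different roots. Only one positive root of the plane in question lies in $\Phi_K$. We can therefore leave $\Phi_K$ one step earlier, which is a contradiction.

Hence the first step is $s_{\delta,np}$ with $\delta\in\Phi^+\setminus\Phi_K$. As $\mu$ is dominant, either $np>\pair{\mu}{\delta}$ or $n<0$. In both cases \eqref{E:uni} gives $u_\delta(\mu)\in\Pi$.
\end{proof}

\subsection{}

Call a pair $(\mu,\beta)\in\Pi\times\Phi$ \emph{flat} if
$$\pair{\mu}{\beta}>0\qquad\text{and}\qquad b(\mu)=b(\mu+r_\beta p\beta).$$
Its \emph{radius} is the length of the projection of $\mu$ to $\beta^\perp$. Flatness and radius are both preserved by $W$.

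Theorem \ref{T:main} will follow once we show that there are no flat pairs. The idea is to push a flat pair away from the origin inside subsystems of rank two. A pair that cannot be pushed further turns out to lie on a small face of the weight polytope of $t(\lambda)$. Since $\lambda$ is restricted, that face is too narrow to contain it. The next two lemmas do the pushing.

For a function $f$ put $D_f(\nu)=f(\nu)-f(\nu+r_\beta p\beta)$. If $f$ is unimodal and $\pair{\nu}{\beta}>0$, then $D_f(\nu)\ge0$. So at such a point, $D_b$ vanishes if and only if $D_f$ vanishes for every summand $f$ in Proposition \ref{P:Levi}.

\begin{lemma}\label{L:indep}
Let $(\mu,\beta)$ be flat. Let $\gamma$ be a root independent of $\beta$, with $\pair{\mu}{\gamma}>0$ and $u_\gamma(\mu)\in\Pi$. Then $(u_\gamma(\mu),\beta)$ is a flat pair of larger radius.
\end{lemma}

\begin{proof}
For the subsystem $\{\pm\beta,\pm\gamma\}$, each function \eqref{E:f} is the product of an $I_k$ for $\beta$ and an $I_l$ for $\gamma$. Hence $0\le D_f(u_\gamma(\mu))\le D_f(\mu)=0$. The radius grows because $\pair{\mu}{\gamma}>0$.
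\end{proof}

\begin{lemma}\label{L:plane}
Let $(\mu,\beta)$ be flat with $\mu$ dominant, and let $\Sigma$ be the $\beta$-string of $\mu$. Let $\Psi$ be a subsystem of type $A_2$ or $B_2$ with simple roots $\beta$ and $\gamma$. Suppose that
\begin{enumerate}
\item no point of $\Sigma+p\gamma$ is $\preceq\tl$;
\item $u_\delta(\mu)\in\Pi$ for some $\delta\in\Psi^+\setminus\{\beta\}$.
\end{enumerate}
Then there is a flat pair of larger radius.
\end{lemma}

\begin{proof}
Put $r=r_\beta$. Let $m\ge0$ be the index of $\mu$ on $\Sigma$. Let $\Sigma'$ be the $\beta$-string of $u_\delta(\mu)$, and let $\mu_1\in\Sigma'$ be the point of index $m$. The projection of $\delta$ to $\beta^\perp$ is $(\delta+s_\beta\delta)/2$, and both roots here are positive. So the projection of $\mu_1$ is longer than that of $\mu$. We will show that $(\mu_1,\beta)$ is flat.

By \eqref{E:matching}, every point of $\Sigma'$ lies above a point of $\Sigma$. Hypothesis (1) and (F2) therefore give
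\begin{equation}\label{E:noslack}
\nu+p(i\beta+i'\gamma)\notin\Pi\qquad(\nu\in\Sigma\cup\Sigma',\ i\ge0,\ i'\ge1).
\end{equation}

Let $f$ be a summand \eqref{E:f} of $b$ that is nonzero on $\Sigma'$. Put $k=\pair{\tau}{\beta}$ and $\bar g(\nu)=g(\nu-p\tau)$. On the orbit under consideration, $\bar g\le f\le b$. By \eqref{E:noslack}, only the weights $\xi=\tau-i\beta$ with $0\le i\le k$ contribute to $f$ on $\Sigma\cup\Sigma'$. Each of them has multiplicity one. Let $I_{j'}$ be the restriction of $g$ to $\Sigma'-p\tau$.

We claim that the restriction of $g$ to $\Sigma-p\tau$ is $I_j$ for some $j\ge j'$. The bijection \eqref{E:matching} from $\Sigma$ to $\Sigma'$ sends each $\nu$ to $u_{\delta'}(\nu)$, where $\delta'$ is $\delta$ or $s_\beta\delta$. A nonempty intersection of the support of $\bar g$ with a $\delta'$-string is an interval of at least two points. By \eqref{E:noslack}, this support does not contain $u_{\delta'}^2(\nu)=\nu+p\delta'$. So if it contains $u_{\delta'}(\nu)$, it also contains $\nu$.

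Now $\bar g$ is nonzero at the points of $\Sigma'$ with indices $k+j'$ and $k+j'-1$. One of these two is the image of a point of $\Sigma$ with index at least $k+j'$. This proves the claim.

On $\Sigma$, the function $f$ is therefore the right side of \eqref{E:CG}. On $\Sigma'$ it is the same sum with $j'$ in place of $j$. A term $I_l$ contributes to $D_f(\mu)$ exactly when $m\le l\le m+2r-1$. By \eqref{E:j} we have $j\le2r-1$, and so
$$D_f(\mu)>0\iff m\le k+j\ \text{ and }\ k-j\le m+2r-1.$$
The same criterion with $j'$ in place of $j$ applies to $D_f(\mu_1)$. Since $j'\le j$ and $D_f(\mu)=0$, we get $D_f(\mu_1)=0$. Summing over $f$ gives $D_b(\mu_1)=0$.

It remains to see that $\mu_1\in\Pi$. By (2), some summand $f$ is nonzero at $u_\delta(\mu)$. By unimodality it is nonzero at $\mu$, so $m\le k+j$. The criterion now forces $k-j>m$. Hence $k+j'\ge m$, which means that $f(\mu_1)>0$.
\end{proof}

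\subsection{}

We first deal with type $G_2$, which Proposition \ref{P:Levi} does not cover.

\begin{lemma}\label{L:G2}
In type $G_2$ there are no flat pairs.
\end{lemma}

\begin{proof}
For $\nu\in\Pi$ we have $|\pair{\nu}{\gamma}|<3p$ if $\gamma$ is long, and $|\pair{\nu}{\gamma}|<5p$ if $\gamma$ is short. This excludes flat pairs with $\beta$ short.

Let $(\mu,\beta)$ be flat with $\beta$ long, chosen so that $v=\pair{\mu}{\beta}$ is maximal. Using $W$, we may assume that $S=\{\alpha,\beta\}$ and that $\mu$ pairs positively with the root $2\alpha+\beta$, which is orthogonal to $\beta$. With $a=\pair{\mu}{\alpha}$, this says that $2a+3v>0$. The root $\delta=\alpha+\beta$ then has $\pair{\mu}{\delta}=a+3v>0$.

Pairing $\mu+p\beta\in\Pi$ with $(3\alpha+2\beta)^\vee$ gives $a+2v+p<3p$. Hence $\pair{\mu+p\beta}{\alpha}=a-3p<-p$. By \eqref{E:uni} we get $\mu+p\delta\in\Pi$, and then $\mu_1=u_\delta(\mu)\in\Pi$. Write $\mu_1=s_{\delta,np}\mu$, where $n\ge1$.

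Put $\nu=s_\beta\mu$, $x=s_{\alpha,np}$ and $y=s_{\beta,p}$. The points $\nu$ and $0$ lie in the same chamber of the dihedral group $\langle x,y\rangle$. By Brauer's formula, the sum
$$\sum_{w\in\langle x,y\rangle}\det(w)\,b(w\nu)$$
is either zero or a Weyl coefficient of $\chi((p-1)\rho+p(n-1)\varpi_\alpha)\,t(\lambda)$. It is therefore nonnegative.

The pairing of $xy\nu$ with $(3\alpha+\beta)^\vee$ is $(n+2)p+v>3p$, so $b(xy\nu)=0$. By \eqref{E:uni}, $b(w\nu)=0$ for all $w\ge xy$ in the Bruhat order. The four remaining points are
$$\nu=s_\beta\mu,\qquad y\nu=\mu+p\beta,\qquad x\nu=s_\beta\mu_1,\qquad yx\nu=\mu_1+p\beta.$$
Thus $D_b(\mu)\ge D_b(\mu_1)$, and $(\mu_1,\beta)$ is flat. But $\pair{\mu_1}{\beta}>v$, a contradiction.
\end{proof}

We now prove Theorem \ref{T:main} in the following form. The statement in the introduction is obtained by applying it to the pair $(\tilde\mu,\beta)$.

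\begin{theorem}
There are no flat pairs.
\end{theorem}

\begin{proof}
By Lemma \ref{L:G2} we may assume that $\Phi$ is not of type $G_2$. Suppose that $(\mu,\beta)$ is a flat pair of maximal radius. We may take $\mu$ dominant, and then $\beta$ is positive. Put $r=r_\beta$, and let $\sigma=\sigma(\mu,\tl)$ be as in Lemma \ref{L:slack}. Since $\mu+rp\beta\in\Pi$, we have $\sigma\ge r\beta$. Let $K$ be the connected component of $\supp\sigma$ that contains $\supp\beta$.

\smallskip
\emph{Step 1: $\tl-\mu\in\mathbb{R}\Phi_K$.} If not, Lemma \ref{L:leave} gives $\delta\in\Phi^+\setminus\Phi_K$ with $u_\delta(\mu)\in\Pi$. Let $\Psi$ be the subsystem spanned by $\beta$ and $\delta$. By Lemma \ref{L:indep} and maximality, it has type $A_2$ or $B_2$. Since $\Psi\cap\Phi_K=\{\pm\beta\}$, the root $\beta$ is simple in $\Psi$. Let $\gamma$ be the other simple root of $\Psi$.

The support of the root $\beta+\gamma$ is connected, meets $K$, and is not contained in $K$. So $\supp\gamma\not\subseteq\supp\sigma$, and there is no $n$ with $\gamma-n\beta\le\sigma$. Every point of the $\beta$-string of $\mu$ lies above some $\mu-np\beta$. Hence hypothesis (1) of Lemma \ref{L:plane} holds, and that lemma contradicts maximality.

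\smallskip
\emph{Step 2: $|K|\ge3$.} Let $\nu\in\Pi\cap(\tl+\mathbb{R}\Phi_K)$. For each $w\in W_K$, the difference $\tl-w\nu$ is a nonnegative combination of $K$. For $\gamma\in\Phi_K$ this gives
\begin{equation}\label{E:width}
\pair{\nu}{\gamma}\le\max_{w\in W_K}\pair{\tl}{w\gamma}<p\cdot\max_{w\in W_K}\hgt(w\gamma^\vee).
\end{equation}
Take $\nu=\mu+rp\beta$ and $\gamma=\beta$. The left side exceeds $2rp$. If $|K|\le2$, the right side is at most $2p$, except that it is $3p$ when $\beta$ is a short root of $B_2$. In that case $r\ge2$. So $|K|\ge3$.

\smallskip
\emph{Step 3: the contradiction.} By Lemma \ref{L:indep}, it suffices to find a positive root $\gamma$ independent of $\beta$ with $u_\gamma(\mu)\in\Pi$. By \eqref{E:uni}, the last condition holds for every $\gamma$ in
$$\Xi=\{\xi\in\Phi_K^+\mid\mu+p\xi\in\Pi\}.$$
Put $J=\{\alpha\in K\mid\pair{\mu}{\alpha}<p\}$. We record three facts.

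\begin{itemize}
\item[(a)] \emph{Let $\xi\in\Phi_K^+$ with $\xi\le\sigma$. If $\pair{\xi}{\gamma}\ge-1$ for all $\gamma\in\Phi_J^+$, then $\xi\in\Xi$.} Indeed, $\mu+p\xi$ satisfies the hypothesis of Lemma \ref{L:raise}(2). Its $W_K$-conjugate that is dominant for $\Phi_K$ is thus $\preceq\tl$. As that point lies in $\tl-\mathbb{R}_{\ge0}K$, it is dominant, and (F2) applies. The pairing condition is automatic if $\xi$ is short or $\Phi_K$ is simply laced.
\item[(b)] \emph{If $\xi\in\Xi$, $\alpha\in K$ and $0<s_\alpha\xi<\xi$, then $s_\alpha\xi\in\Xi$.} This follows from \eqref{E:uni}.
\item[(c)] \emph{If $\alpha\in J$, then $\pair{\sigma}{\alpha}\ge-1$.} Otherwise $\mu+p\sigma$ has index at most $-2$ on its $\alpha$-string. Lemma \ref{L:raise}(1) then gives $\mu+p(\sigma+\alpha)\preceq\tl$, contrary to the definition of $\sigma$.
\end{itemize}

Every root of $\Phi_K^+$ with all coefficients at most $1$ is $\le\sigma$. Also, a long root and a short root that are orthogonal are independent. We go through the possible types of $K$.

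\emph{$\Phi_K$ is simply laced.} We need a root $\gamma\le\sigma$ in $\Phi_K^+$ that is orthogonal to $\beta$. If $\hgt\beta\le2$, take a subdiagram of $K$ of type $A_3$ containing $\supp\beta$, and choose $\gamma$ in its root system. If $\hgt\beta\ge3$, choose simple roots $\alpha,\alpha'$ such that $\beta-\alpha$ and $\beta-\alpha-\alpha'$ are roots. The pairings of $\alpha'$ and $\beta-\alpha-\alpha'$ with $\beta^\vee$ lie in $\{0,\pm1\}$ and have sum $1$. So one of these two roots is orthogonal to $\beta$, and both are $\le\beta\le\sigma$.

\emph{$\Phi_K$ is not simply laced and $\beta$ is long.} In type $B_k$ take a short root $\epsilon_i$ orthogonal to $\beta$. In types $C_k$ and $F_4$, two adjacent short simple roots span a system of type $A_2$. The coroot $\beta^\vee$ takes values in $\{0,\pm1\}$ on its three positive roots, so it vanishes on one of them. In both cases (a) applies.

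\emph{$\beta$ is short, in type $C_k$ with $k\ge4$.} Take a positive root $\epsilon_i-\epsilon_j$ involving neither of the indices of $\beta$, and apply (a).

\emph{$\beta$ is short, in type $B_k$ or $F_4$.} Let $\alpha,\alpha'$ be the long simple roots $\alpha_{k-2},\alpha_{k-1}$ in the first type, and $\alpha_1,\alpha_2$ in the second. As above, one of $\alpha,\alpha',\alpha+\alpha'$ is orthogonal to $\beta$. By (b), it is enough to show that $\alpha+\alpha'\in\Xi$. Write $\sigma=\sum\sigma_i\alpha_i$, using the numbering of $K$.

In type $B_k$ we have $\sigma_k\ge2$. So (a) applies to $\epsilon_{k-2}+\epsilon_k=\alpha+\alpha'+2\alpha_k$, and (b) gives $\alpha+\alpha'\in\Xi$.

In type $F_4$, denote roots by their coefficients. In the sequence
$$1242,\quad1222,\quad1122,\quad1120,\quad1100,$$
each root is obtained from the previous one by a simple reflection. By (b), it suffices that one of them lie in $\Xi$. Since $r=4$, we have $\sigma_3\ge4$ or $\sigma_4\ge4$. For $\alpha_3$, $\alpha_4$ and $\alpha_2$ respectively, the inequality in (c) reads
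$$2\sigma_3\ge2\sigma_2+\sigma_4-1,\qquad2\sigma_4\ge\sigma_3-1,\qquad2\sigma_2\ge\sigma_1+\sigma_3-1.$$
If $\alpha_3\notin J$, apply (a) to $1100$. Otherwise $\sigma_3\ge3$, and if $\alpha_4\notin J$ apply (a) to $1120$. Otherwise also $\sigma_4\ge2$, and if $\alpha_2\notin J$ apply (a) to $1122$. In the remaining case $\sigma_2\ge2$, hence $\sigma_3\ge4$, and (a) applies to $1242=\epsilon_1+\epsilon_4$.

\emph{$\beta$ is short, in type $C_3$.} Here we argue directly, in the coordinates $\pair{\cdot}{(2\epsilon_i)}/p$. After conjugating the pair by $W_K$, we have $\beta=\epsilon_1+\epsilon_2$ and $\mu=(x,y,z)$ with $|x|<y$ and $z>0$. The point $(x+2,y+2,z)$ lies in $\Pi$, so $y<1$ by \eqref{E:width}.

Suppose that $z>1$, and let $\eta\preceq\tl$ be the $W_K$-conjugate of this point that is dominant for $\Phi_K$. Let $d_K$ be the function $d$ for $\Phi_K$. The three coordinates and their pairwise sums give
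$$d_K(\eta)\ge(2+1+1)+(4+3+2)=13.$$
On the other hand $d_K(\tl)\le\sum_{\gamma\in\Phi_K^+}(\hgt\gamma^\vee-1)=13$. So $\eta=\tl$, by (F1) for $\Phi_K$. This is impossible, because the last coordinate of $\tl$ is less than $1$.

Hence $z<1$. By $W$-invariance and \eqref{E:uni}, the points
$$(x+2,y+2,-z),\quad(x+1,y+2,1-z),\quad(x+1,y+1,2-z),\quad(x,y,2-z)$$
successively lie in $\Pi$. The last one is $u_\gamma(\mu)$ for $\gamma=2\epsilon_3$, which is independent of $\beta$.

In every case Lemma \ref{L:indep} contradicts the maximality of the radius.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ADE}]
Let $\sigma=\sigma(\tilde\mu,\tilde\mu')$. Then $\sigma\ge0$, and by Lemma \ref{L:slack} each of the three hypotheses implies that $\sigma\ne0$. So $\tilde\mu+p\alpha\preceq\tilde\mu'$ for some $\alpha\in S$. Since $\Phi$ is simply laced, $\tilde\mu+p\alpha$ satisfies the hypothesis of Lemma \ref{L:raise}(2) with $K=S$. Its dominant conjugate is therefore $\preceq\tilde\mu'$. Theorem \ref{T:main} and (F2) now give
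$$b_\mu^\lambda>b_{\mu+p\alpha}^\lambda\ge b_{\mu'}^\lambda.$$
\end{proof}

\subsection{Examples}\label{S:examples}

The following examples show the limits of Theorem \ref{T:main}.

\begin{example}
One reflection does not force a drop. For $G=SL_3$ and $p\ge3$, the formula in \cite[\S3.4]{S1} gives $t((p-1)\rho)=s((p-1)\rho)+s(\rho)$.
\end{example}

\begin{example}
A bound on $\lambda$ is necessary. For $G=SL_2$ and $p$ odd, \eqref{E:Donkin} gives $t(2p)=s(2p)+s(0)$, and the weights $2p$ and $0$ differ by $p$ times the root.
\end{example}

\begin{example}
Short roots behave differently. Let $G$ have type $B_2$ and let $p\ge7$. By Jantzen's generic decomposition patterns \cite{J1}, the projective indecomposable $G_1T$-modules in a regular block have multiplicity-free baby Verma filtrations. So every nonzero coefficient of $t(\lambda)$ equals $1$ when $\lambda=(p-1)\rho$.

Let $\beta$ be the highest short root and put $\mu=\lambda-p\beta$. Then $\pair{\mu}{\beta}=p-3>0$ and $b_\mu^\lambda=b_{\mu+p\beta}^\lambda=1$. Conjugating by $W$ makes $\mu$ dominant and keeps $\beta$ positive. Truncation to a Levi subgroup preserves indecomposable tilting modules \cite[Proposition 1.5]{D}, so the same equality occurs in types $B_n$, $C_n$ and $F_4$.
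\end{example}

\section{Future Directions}

As constants independent of $p$, the numbers $r_\beta$ are best possible except perhaps for the short roots of $G_2$ and $F_4$. We do not know whether $r_\beta=2$ suffices there.

We have also not settled the conjecture in \cite{S1} that the Steinberg quotients $q(\lambda)$ of the projective indecomposable $G_1T$-modules are monotone for all $p$. Our argument uses the tilting property in Proposition \ref{P:Levi}, and so does not apply to $q(\lambda)$ when it differs from $t(\lambda)$. It is natural to ask whether $q(\lambda)$ satisfies the strict inequalities of Theorem \ref{T:main} as well.

\end{document}
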